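# Nonconvex level sets for complex Monge–Ampère and Hessian eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou proved that the complex Monge–Ampère eigenfunction of a smooth strictly convex domain in $\mathbb C^2$ is log-concave. We prove that in $\mathbb C^n$, for every $n\ge3$, it need not even have convex level sets. The same holds for every complex $k$-Hessian operator with $3\le k\le n$, every real $k$-Hessian operator with $3\le k\le n-1$, and the corresponding torsion problems. Together with the known positive results, this settles the log-concavity problem for all real and complex Hessian eigenfunctions. We also prove that the complex Monge–Ampère eigenvalue satisfies the Brunn–Minkowski inequality on circled convex domains in every dimension.

## 1. Introduction

Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of a matrix. Put $S_k[u]=\sigma_k(D^2u)$ on $\mathbb R^n$ (the *real case*) and $S_k[u]=\sigma_k(4u_{i\bar j})$ on $\mathbb C^n$ (the *complex case*). A function is *admissible* if $S_1[u],\dots,S_k[u]>0$. We study admissible solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
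$$
S_k[u]=\lambda(-u)^p,\quad u<0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \tag{1.1}
$$
where $\lambda>0$ and $0\le p\le k$.

A *regular convex domain* is a bounded convex domain whose boundary is smooth and has positive principal curvatures. On such a domain the torsion problem $p=0$ has a unique solution [CNS, CLM]. The eigenvalue problem $p=k$ is solvable for exactly one $\lambda=\lambda(\Omega)$, and the eigenfunction is unique up to scaling [W, BZ, CLM].

The basic question is whether $u$ inherits any convexity from $\Omega$; see the introductions of [ZZ2, LMQS].

### Previous results

The function $-u$ is known to be log-concave when $p=k$, and $\sqrt{-u}$ to be concave when $p=0$, in the following cases.

| Operator | Eigenfunction | Torsion function |
|---|---|---|
| Laplacian | Brascamp–Lieb [BL] | Makar-Limanov [ML], Kennington [K] |
| Real Monge–Ampère | $u$ is convex | $u$ is convex |
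| Real $\sigma_2$, $n=3$ | Liu–Ma–Xu [LMX] | Ma–Xu [MX] |
| Real $\sigma_2$, $n\ge4$ | Li–Ma–Salani, Li–Ma–Qiu–Salani [LMQS] | [LMQS] |
| Complex Monge–Ampère, $n=2$ | Zhang–Zhou [ZZ2] | [ZZ1], Chen–Hu–Sheng [CHS] |

Chen, Li and Ma [ChLM] proved log-concavity of the complex $\sigma_2$ eigenfunction in all dimensions, and the Brunn–Minkowski inequality for its eigenvalue.

The one negative result we know of is due to Li, Ma, Qiu and Salani [LMQS]. They constructed a nonconvex sublevel set for the real torsion problem with $(k,n)=(3,4)$. To our knowledge, the question was open for all eigenfunctions with $k\ge3$ (apart from the real Monge–Ampère case) and for all complex problems with $k\ge3$.

### New results

**Theorem 1.** *Let $3\le k\le n-1$ in the real case, or $3\le k\le n$ in the complex case. Let $0\le p\le k$. There is a regular convex domain $\Omega$ on which every solution of (1.1) has a nonconvex sublevel set.*

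On this domain no strictly increasing function of $u$ is convex. Combining Theorem 1 with the results above gives a complete classification.

**Corollary 2.** *For the real or complex $k$-Hessian operator, $1\le k\le n$, the following are equivalent.*

1. *On every regular convex domain, the eigenfunction $-u$ is log-concave.*
2. *On every regular convex domain, the eigenfunction $u$ has convex sublevel sets.*
3. *Either $k\le2$, or the operator is the real Monge–Ampère operator.*

In particular, both theorems of Zhang and Zhou fail in every complex dimension $n\ge3$.

The known proofs of the Brunn–Minkowski inequality for $k=2$ go through log-concavity, so they cannot extend to $k\ge3$. We do not settle that inequality in general. We do prove it for the complex Monge–Ampère operator on *circled* domains, meaning those invariant under $z\mapsto e^{i\alpha}z$.

**Theorem 3.** *Let $\lambda$ denote the complex Monge–Ampère eigenvalue in $\mathbb C^n$, $n\ge2$. Let $\Omega_0,\Omega_1$ be circled regular convex domains with support functions $h_0,h_1$, and let $0<s<1$. If a regular convex domain $\Omega$ has support function at least $h_0^{1-s}h_1^s$, then $\lambda(\Omega)\le\lambda(\Omega_0)^{1-s}\lambda(\Omega_1)^s$. In particular,*
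$$
\lambda\big((1-s)\Omega_0+s\Omega_1\big)^{-\frac1{2n}}\ge(1-s)\lambda(\Omega_0)^{-\frac1{2n}}+s\lambda(\Omega_1)^{-\frac1{2n}} .
$$

### Idea of the proof of Theorem 1

We construct explicit domains with an almost flat face. Their $k$-dimensional slices vary slowly, and near the face they vary linearly in the sense of Minkowski addition. Assuming convex sublevel sets, we blow up at the face and subtract the linear part of $u$. The limit is a family $V_s$ of solutions of a real Monge–Ampère equation on a half-cylinder. Their partial Legendre transforms satisfy
$$
\partial_t^2W_s=-f(t)\det D^2_\xi W_s,\qquad \xi\in\mathbb R^{k-1},\ t>0,
$$
with boundary data affine in $s$.

Convexity of the sublevel sets makes $W_s$ concave in $s$. A conservation law shows that the concavity defect has integral zero. So $W_s$ is affine in $s$, and hence so is $\det D_\xi^2W_s$. For $k=2$ this is no restriction. For $k\ge3$ it contradicts our choice of boundary data.

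The partial Legendre transform is a classical tool for Monge–Ampère equations; see [RSW]. The conservation law is a form of the linearity of the Monge–Ampère energy in the Legendre transform, which underlies [S].

## 2. The operators

In Sections 2–6, $k\ge3$ and $d=k-1\ge2$. We write points as
$$Z=(X,y),\qquad X=(x,t)\in\mathbb R^d\times\mathbb R,\qquad y\in\mathbb R^m,$$
and put $\|y\|=\max_j|y_j|$. There are three settings, and $m\ge1$ in each.

* **(R)** The real case, with $m=n-k$.
* **(C)** The complex case, with $X=\operatorname{Re}(z_1,\dots,z_k)$ and $y$ the remaining $2n-k$ real coordinates.
* **(T)** The complex operator acting on functions independent of $\operatorname{Im}(z_1,\dots,z_d)$. These variables are omitted, so $m=2n-2k+1$.

Write $S_k[u]=S(D^2u)$ and $F=S^{1/k}$, and let $\Gamma$ be the cone of admissible real Hessians. We use the following standard facts [CNS]. The cone $\Gamma$ is open, convex, and stable under adding positive semidefinite matrices. On $\Gamma$, the function $F$ is smooth, concave and $1$-homogeneous, hence superadditive, and $DF$ is positive definite. In particular, for admissible $u,w$,
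$$
u-w\text{ has a local minimum at }Z\quad\Longrightarrow\quad F(D^2w(Z))\le F(D^2u(Z)). \tag{2.1}
$$
Being a sum of minors, $S$ is affine along rank-one directions.

If $A$ is a positive definite $k\times k$ matrix, then $A\oplus0\in\Gamma$ and $S(A\oplus0)=\det A$. Differentiating $\sigma_k$ at this matrix gives
$$
DS(A\oplus0)[D^2w]=\det A\cdot L_{A^{-1}}w,\qquad
L_Pw:=\operatorname{tr}(PD_X^2w)+\operatorname{tr}(Q(P)D_y^2w).
$$
In (R), $Q(P)=(\operatorname{tr}P)I$. In (C), $Q(P)=P\oplus(\operatorname{tr}P)I$, where $P$ acts on $\operatorname{Im}(z_1,\dots,z_k)$. In (T), one deletes the rows and columns of the omitted variables.

Concavity and homogeneity of $F$ give, for admissible $u$,
$$
L_Pu\ge k(\det P)^{1/k}F(D^2u)\ge0\qquad\text{for all }P\ge0. \tag{2.2}
$$

## 3. A rigidity theorem on the half-cylinder

Let $B$ be the open unit ball of $\mathbb R^d$. Fix $\varphi\in C_c^\infty(\frac12B)$ with
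$$|\varphi|\le\tfrac14,\qquad -\tfrac12I\le D^2\varphi\le\tfrac12I,\qquad D^2\varphi(0)=a_0I,\quad a_0>0.$$
Define
$$
\theta(x,s)=\max_{|\xi|\le1}\Big\{\xi\cdot x-\tfrac12|\xi|^2-s\varphi(\xi)\Big\},\qquad (x,s)\in\mathbb R^d\times\mathbb R .
$$
This function is jointly convex and Lipschitz, and $-|s|/4\le\theta\le|x|+|s|/4$.

For $|s|\le1$, the function $\frac12|\xi|^2+s\varphi$ is uniformly convex. Its gradient is a diffeomorphism of $\mathbb R^d$ equal to the identity outside $\frac12B$. Hence $\theta(\cdot,s)$ agrees on $\overline B$ with its Legendre transform, and
$$
\max_{|x|\le1}\{\xi\cdot x-\theta(x,s)\}=
\begin{cases}\frac12|\xi|^2+s\varphi(\xi),&|\xi|\le1,\\ |\xi|-\frac12,&|\xi|\ge1.\end{cases} \tag{3.1}
$$

**Proposition 4.** *Let $f$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$. There do not exist lower semicontinuous convex functions $V_{-1},V_0,V_1:\mathbb R^k\to\mathbb R\cup\{+\infty\}$, finite on $B\times(0,\infty)$ and infinite outside $\overline B\times[0,\infty)$, with all of the following properties.*

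* **(a)** $\det D^2V_s=f(t)$ *in $B\times(0,\infty)$, in the sense of Alexandrov.*
* **(b)** *The subgradient image $\partial V_s(\partial B\times(0,\infty))$ has measure zero.*
* **(c)** $V_s(\cdot,0)=\theta(\cdot,s)$ *on $\overline B$.*
* **(d)** $V_s\le V_{s'}+C$ *for all $s,s'$ and some constant $C$.*
* **(e)** $2V_0(\frac{x+x'}2,t)\le V_1(x,t)+V_{-1}(x',t)$ *for $x,x'\in B$ and $t>0$.*

*Proof.* Suppose they exist. Put
$$
W_s(\xi,t)=\max_{x\in\overline B}\{\xi\cdot x-V_s(x,t)\},\qquad G=2W_0-W_1-W_{-1}.
$$
By convexity, the maximum equals the supremum over $B$. Each $W_s$ is $1$-Lipschitz in $\xi$, and concave and upper semicontinuous in $t$. So it is continuous on $\mathbb R^d\times[0,\infty)$. By (c), (d), (e) and (3.1),
$$
(W_s-W_{s'})(\cdot,0)=(s-s')\varphi,\qquad |W_s-W_{s'}|\le C,\qquad G\ge0,\qquad G(\cdot,0)=0 .
$$

Let $\nu_s^t$ be the image of Lebesgue measure on $B$ under $D_xV_s(\cdot,t)$. Every $\nu_s^t$ has mass $|B|$. For $x\in B$, the function $V_s(x,\cdot)$ is continuous on $[0,\infty)$. Pointwise convergence of convex functions implies a.e. convergence of their gradients, so $\nu_s^t$ is weakly continuous in $t\ge0$. By (3.1), $\nu_s^0$ has density $\det(I+sD^2\varphi)$ on $B$.

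**Step 1: the transformed equation.** We claim that, as distributions on $\{t>0\}$,
$$
\partial_t^2W_s=-f(t)\,\nu_s^t(d\xi)\,dt. \tag{3.2}
$$
A number $q$ is a subgradient of $-W_s(\xi,\cdot)$ at $t$ exactly when $(\xi,q)\in\partial V_s(x,t)$ for some $x\in\overline B$. So, for a compact set $E\subset\mathbb R^d$ and a compact interval $I\subset(0,\infty)$, the measure $-\partial_t^2W_s$ gives $E\times I$ the mass
$$\big|\partial V_s(\overline B\times I)\cap(E\times\mathbb R)\big|.$$
By (b) we may replace $\overline B$ by $B$. By (a) we may discard the null set where $V_s$ is not differentiable. Applying (a) again, the mass equals the integral of $f$ over $\{X\in B\times I:D_xV_s(X)\in E\}$. This proves (3.2).

**Step 2: an $L^1$ bound.** We claim that
$$
\int_{\mathbb R^d}(W_s-W_{s'})_+(\xi,t)\,d\xi\le2\|\varphi\|_{L^1}\qquad\text{for all }t\ge0. \tag{3.3}
$$
Let $\zeta=W_s-W_{s'}-\varepsilon t$ with $\varepsilon>0$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $0\le\Phi'\le1$.

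Fix $t$, and let $\xi=D_xV_s(x,t)$ and $\xi'=D_xV_{s'}(x,t)$. The definition of $W$ gives
$$
(W_s-W_{s'})(\xi,t)\le (V_{s'}-V_s)(x,t)\le(W_s-W_{s'})(\xi',t).
$$
Since $\Phi'$ is nondecreasing, integration over $x\in B$ yields
$$
\int\Phi'(\zeta)\,d\nu_s^t\le\int\Phi'(\zeta)\,d\nu_{s'}^t. \tag{3.4}
$$

The function $\zeta$ is continuous and $\partial_t^2\zeta$ is a locally finite measure. Mollification therefore gives Kato's inequality $\partial_t^2\Phi(\zeta)\ge\Phi'(\zeta)\partial_t^2\zeta$. Choose $\chi_j\in C_c^\infty(\mathbb R^d)$ with $0\le\chi_j\uparrow1$, and put $J_j(t)=\int\chi_j\Phi(\zeta)\,d\xi$. By (3.2) and (3.4),
$$
J_j''\ge-f(t)\int(1-\chi_j)\,d\nu^t_{s'}.
$$
The right side tends to $0$ in $L^1(0,T)$ for every $T$. Moreover $J_j(0)\le2\|\varphi\|_{L^1}$, and $J_j(T)=0$ for $T\ge C/\varepsilon$. Hence $\limsup_jJ_j(t)\le2\|\varphi\|_{L^1}$ for every $t$. Letting $\Phi(r)\to r_+$ and $\varepsilon\to0$ and using Fatou's lemma, we obtain (3.3).

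**Step 3: the defect vanishes.** By (3.3), $I(t)=\int G(\xi,t)\,d\xi$ is bounded. Put $I_j(t)=\int\chi_jG\,d\xi$. The three measures $\nu^t_s$ have equal mass, so (3.2) gives $I_j''\to0$ in $L^1(0,T)$. Since $I_j(0)=0$, we get $I(t)=tI(T)/T$ for $t\le T$. Letting $T\to\infty$ gives $I\equiv0$, and so $G\equiv0$.

By (3.2), $2\nu_0^t=\nu_1^t+\nu_{-1}^t$ for $t>0$. By weak continuity this also holds at $t=0$. Comparing densities at $\xi=0$ gives
$$2=(1+a_0)^d+(1-a_0)^d,$$
which is false because $d\ge2$. ∎

## 4. The domains and the a priori estimates

Put
$$
\gamma=\frac74,\qquad \beta=\frac{k\gamma-p-2}{2d}.
$$
Since $k\ge3$ and $0\le p\le k$, we have $0<\beta<1$. For large $R$ put
$$
h=\log R,\qquad b=(R/h)^\beta,\qquad \delta=R^{1-\gamma}h^{2\beta d/k},\qquad \ell=\delta R/h .
$$
Then $\delta^k=R^{k-p-2}b^{-2d}$. As $R\to\infty$, we have $\delta h^3\to0$, $R\delta\to\infty$, and eventually $\ell/h\ge R^{1/5}$.

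Define the bounded convex domain
$$
D_R=\big\{(x,t,y):\ \|y\|<R,\quad \delta\,\theta(x,y_1/\ell)<t<R,\quad |x|<(1+t/h)^\beta\big\}.
$$

**Proposition 5.** *Assume (R) or (T) with $0\le p\le k$, or (C) with $0\le p<k$. Let $R$ be sufficiently large, and let $\Omega$ be any convex domain with*
$$D_R\subset\Omega\subset\{\operatorname{dist}(\cdot,D_R)<1/R\}.$$
*Then every solution of (1.1) on $\Omega$ has a nonconvex sublevel set.*

Regular convex domains are dense in the Hausdorff metric, so $\Omega$ can be chosen regular. Thus Proposition 5 proves Theorem 1 except for complex eigenfunctions, which are treated in Section 6.

We prove Proposition 5 in this section and the next. Suppose that along a sequence $R\to\infty$ there are such domains $\Omega$ and solutions $u$ with convex sublevel sets. Put $v=-u$, so that $v$ is quasiconcave. After multiplying $u$ by a constant,
$$
\max v=R,\qquad F(D^2u)=\mu\delta\,v^{p/k}
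$$
for some $\mu=\mu_R>0$. Constants $c,C>0$ are independent of $R$. On $\overline\Omega$ we have
$$
t\ge-h/2,\qquad |x|\le2(1+t/h)^\beta,\qquad t\ge\delta\,\theta(x,y_1/\ell)-o(\delta). \tag{4.1}
$$

**Lemma 6.** *We have $c\le\mu\le C$. Moreover $v\ge cR$ on $\{|x|\le1,\ t=R/2,\ \|y\|\le R/2\}$.*

*Proof.* Use the variables $\tilde Z=(\tilde X,\tilde y)=(x/b,t/R,y/R)$, and put $\tilde v=v/R$. The rescaled domain lies in a fixed ball and contains
$$K=\{|\tilde x|<\tfrac14,\ \tfrac14<\tilde t<\tfrac34,\ \|\tilde y\|<1\}.$$
Take $P=\operatorname{diag}(b^2I_d,R^2)$, so that $(\det P)^{1/k}=R^{1-p/k}/\delta$. In the new variables $L_P$ becomes
$$\tilde L=\Delta_{\tilde X}+\sum_j c_j\partial_{\tilde y_j}^2,\qquad 0\le c_j\le2,$$
and all $c_j\ge1$ in (R) and (T). By (2.2),
$$
-\tilde L\tilde v\ge k\mu\,\tilde v^{p/k}. \tag{4.2}
$$

The function $w=R(|\tilde X|^2-C)$ is negative on $\overline\Omega$, and $F(D^2w)=2\delta R^{p/k}$. By (2.1), $u\ge\mu w$. Hence $\mu\ge c$.

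*The case $p<k$.* On a ball $B_r(\tilde Z_0)\Subset K$ let $\chi=(r^2-|\tilde Z-\tilde Z_0|^2)^M$, where $M\ge2$ and $1-1/M\ge p/k$. Then $-\tilde L\chi\le C\chi^{p/k}$. At a point where $\tilde v/\chi$ attains its minimum $\kappa$, (4.2) gives $k\mu\kappa^{p/k}\le C\kappa$. Thus $\tilde v\ge c\mu^{k/(k-p)}$ on each compact subset of $K$. Since $\tilde v\le1$ and $\mu\ge c$, both assertions follow.

*The case $p=k$.* Now $\tilde L$ is uniformly elliptic. By (4.2), $k\mu$ is at most the first Dirichlet eigenvalue of $-\tilde L$ on a fixed ball in $K$. So $\mu\le C$.

Suppose that the convex set $E=\{\tilde v>\frac12\}$ lies in a slab $|e\cdot\tilde Z-a|\le\varepsilon$, with $|e|=1$. The function
$$w_1=w+R\big(\varepsilon^{-2}(e\cdot\tilde Z-a)^2-1\big)$$
lies between $-CR$ and $0$ on $E$. Since $S$ is affine along rank-one directions and all $c_j\ge1$,
$$S(D^2w_1)\ge(1+\varepsilon^{-2})S(D^2w).$$
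By (2.1), $u+R/2\ge\mu\varepsilon^{2/k}w_1$ on $E$. This forces $\varepsilon\ge c$.

A convex set of minimal width at least $c$ contains a ball of comparable radius. Join this ball to $K$ by a chain of balls inside the rescaled convex domain. The mean value inequality for the positive $\tilde L$-superharmonic function $\tilde v$ then gives $\tilde v\ge c$ on each compact subset of $K$. ∎

**Lemma 7.** *We have $v\le C(t+h)$ in $\Omega$. Also*
$$v\ge c(t-h)\qquad\text{for }|x|\le1,\ \ h\le t\le R/2,\ \ \|y\|\le R/4.$$

*Proof.* Put $r=t+h$, $\alpha=\gamma-2\beta$ and $\Psi=Mr^\gamma+h^{2\beta}r^\alpha|x|^2$. A Schur complement computation gives
$$
\det D_X^2\Psi=(2h^{2\beta}r^\alpha)^d\,r^{\gamma-2}\Big[M\gamma(\gamma-1)-\alpha(\alpha+1)|x|^2(h/r)^{2\beta}\Big].
$$
By (4.1), the bracket is at least $1$ on $\overline\Omega$ if the constant $M$ is large. Then $D_X^2\Psi>0$. Note that $d\alpha+\gamma-2=p$. So
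$$w=-r+2\mu R^{1-\gamma}\Psi$$
is admissible, with $F(D^2w)\ge2\mu\delta r^{p/k}$.

For a small $c_0\in(0,1)$ we have $r/2\le-w\le r$ on $\overline\Omega\cap\{r\le c_0R\}$. Let $\kappa$ be the maximum of $v/|w|$ on this set. If $\kappa>2/c_0$, it is attained at an interior point. There (2.1) gives
$$\mu\delta v^{p/k}\ge2\mu\delta\kappa|w|^{p/k}\ge2\mu\delta v^{p/k},$$
a contradiction. This proves the upper bound for $r\le c_0R$. For $r\ge c_0R$ it is trivial.

For the lower bound fix $|x|\le1$. Taking $P=e_k\otimes e_k$ in (2.2) gives $v_{tt}+\sum c_jv_{y_jy_j}\le0$, with $c_j\in\{0,1\}$. On the box $\{h\le t\le R/2,\ \|y\|\le R/2\}$, Lemma 6 and the maximum principle give
$$
v\ge cR\,\sinh\frac{\pi\sqrt m\,(t-h)}R\,\prod_j\cos\frac{\pi y_j}R .
$$
This implies the assertion. ∎

By Lemma 7 we can fix $C_1\ge3$ such that $v(0,C_1h,y'')\ge v(X,y)$ whenever $\|y''\|\le R/4$, $(X,y)\in\overline\Omega$ and $t\le3h$. For fixed $r>0$ define
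$$
X^{[r]}=(1-\kappa)X+\kappa\,(0,C_1h),\qquad \kappa=\frac{8r\ell}R=\frac{8r\delta}h .
$$
The next lemma says that $v$ varies slowly in $y$, and is therefore almost concave in $X$.

**Lemma 8.** *Fix $r>0$ and let $R$ be large.*

**(i)** *Let $(X,y)\in\overline\Omega$, $t\le3h$ and $\|y\|\le R/8$. Then $|X^{[r]}-X|\le Cr\delta$. For $\|y'-y\|\le r\ell$ we have $(X^{[r]},y')\in\Omega$ and $v(X^{[r]},y')\ge v(X,y)$.*

**(ii)** *Let $|X_1-X_0|\le5h$. Suppose that $(X_i,y')\in\Omega$ and $v(X_i,y')\ge a_i$ for $i=0,1$ and all $\|y'-y\|\le r\ell$. Then, uniformly for $0\le\tau\le1$ and $\|y'-y\|\le r\ell/2$,*
$$v\big((1-\tau)X_0+\tau X_1,\,y'\big)\ge(1-\tau)a_0+\tau a_1-o(\delta).$$

*Proof.* (i) The point $(X^{[r]},y')$ is the convex combination, with weights $1-\kappa$ and $\kappa$, of $(X,y)$ and $(0,C_1h,y'')$, where $y''=y+(y'-y)/\kappa$. Since $\|y''\|\le R/4$, quasiconcavity applies.

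(ii) Put $q(\tau,y')=v((1-\tau)X_0+\tau X_1,y')-(1-\tau)a_0-\tau a_1$. Then $q\ge-R$, and $q\ge0$ for $\tau=0,1$. Apply (2.2) with $P=(X_1-X_0)\otimes(X_1-X_0)$. This gives
$$q_{\tau\tau}+\operatorname{tr}(Q(P)D^2_{y'}q)\le0,\qquad 0\le Q(P)\le25h^2I.$$
The function $\cos\tau\sum_j\cosh\frac{y'_j-y_j}{10h}$ is a positive strict supersolution of this operator. The maximum principle gives
$$
q\ge-CR\,e^{-r\ell/(10h)}\sum_j\cosh\frac{y'_j-y_j}{10h}.
$$
For $\|y'-y\|\le r\ell/2$ the right side is $o(\delta)$, because $\ell/h\ge R^{1/5}$. ∎

Put $g=v(0,1,0)$ and define the blow-up
$$
U_R(X,\eta)=\frac1\delta\Big(t-\frac{v(X,\ell\eta)}g\Big)\quad\text{if }(X,\ell\eta)\in\overline\Omega,\qquad U_R=+\infty\quad\text{otherwise}.
$$

**Lemma 9.** *We have $c\le g\le C$. For large $R$, the functions $U_R$ are uniformly bounded below on each bounded set, and uniformly bounded on each compact subset of $B\times(0,\infty)\times\mathbb R^m$.*

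*Proof.* Fix $A\ge1$. For $10\le H\le2h$ put $g_H=H^{-1}\max_xv(x,H,0)$. Assume for the moment that
$$
v\le CH\quad\text{on }\overline\Omega\cap\{t\le H,\ \|y\|\le2A\ell\}. \tag{4.3}
$$
By (4.1), on this set $|x|\le6$, $t\ge-C_A\delta$ and $|X|\le2H$. We claim that, for points of $\overline\Omega$ with $\|y\|\le A\ell$,
$$
v\le g_Ht+C_A\delta H^3\qquad\text{if }t\le H-1, \tag{4.4}
$$
$$
v\ge g_Ht-C_A\delta\qquad\text{if }t\ge0,\ \ |x|\le1-7t/H. \tag{4.5}
$$

To prove (4.4), let $H^-$ be the height that the map $X\mapsto X^{[2A]}$ sends to height $H$. Then $0\le H-H^-\le C_A\delta$. By Lemma 8(i), $v\le g_HH$ on $\{t=H^-,\ \|y\|\le2A\ell\}$. On $\Omega\cap\{t<H^-,\ \|y\|<2A\ell\}$ consider
$$
w=-g_H(t+C_A\delta)-(9H^2-|X|^2)\Big(M\delta H+Re^{-2\varepsilon A\ell/h}\sum_j\cosh\frac{\varepsilon y_j}h\Big).
$$
The Hessian of $-(9H^2-|X|^2)\sum_j\cosh(\varepsilon y_j/h)$ is a positive multiple of $(2I_k\oplus0)+O(\varepsilon)$. So it lies in $\Gamma$ for a small fixed $\varepsilon$. By superadditivity and (4.3),
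$$F(D^2w)\ge2M\delta H>F(D^2u)$$
if $M$ is a large constant. On the boundary of the region we have $w\le u$. Hence $w\le u$ inside, which gives (4.4).

To prove (4.5), let $x_H$ maximize $v(\cdot,H,0)$, and put $X_1=(x_H,H)^{[2A]}$. By Lemma 8(i), $v(X_1,y)\ge g_HH$ for $\|y\|\le2A\ell$. For these $y$, and $X_0=(x_0,2A\delta)$ with $|x_0|\le1$, we also have $(X_0,y)\in\Omega$. Apply Lemma 8(ii) with $a_0=0$ and $a_1=g_HH$. It gives (4.5) on each segment $[X_0,X_1]$. These segments cover $\{t\ge2A\delta,\ |x|\le1-7t/H\}$, and for $t<2A\delta$ the inequality is trivial.

It remains to check (4.3). For $H=2h$ it follows from Lemma 7, which also gives $c\le g_{2h}\le C$. Then (4.4) with $H=2h$, and with $2A$ in place of $A$, gives $v\le Ct+o(1)$. Hence (4.3) holds for every fixed $H\ge10$ as well.

Evaluating (4.4) and (4.5) at $(0,1,0)$ gives $|g-g_H|\le C\delta H^3$. The choice $H=2h$ shows that $c\le g\le C$. Arbitrarily large fixed $H$ and $A$ give the bounds on $U_R$. ∎

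## 5. The blow-up limit

We use $\Gamma$-convergence. Recall that $U_R$ $\Gamma$-converges to $U$ if $\liminf U_R(Z_R)\ge U(Z)$ whenever $Z_R\to Z$, and if for each $Z$ there is a *recovery sequence* $Z_R\to Z$ with $U_R(Z_R)\to U(Z)$. Every sequence of functions on Euclidean space has a $\Gamma$-convergent subsequence, and the limit is lower semicontinuous [DM, Chapters 6–8].

The definition has the following consequence. Let $\psi$ be continuous, and suppose that $U-\psi$ has a finite minimum over a compact set, attained only in its interior. Then minimum points of $U_R-\psi$ over that set subconverge to a minimum point of $U-\psi$, and the minimum values converge.

Pass to a subsequence along which $U_R$ $\Gamma$-converges to $U$ and $\mu^kg^{p-k}\to f_0\in(0,\infty)$. Put $f(t)=f_0t^p$. By Lemma 9, $U>-\infty$ everywhere, and $U$ is finite on $B\times(0,\infty)\times\mathbb R^m$. Since $h\to\infty$ and $\delta\to0$, $U$ is infinite outside $\overline B\times[0,\infty)\times\mathbb R^m$.

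We show that $V_s=U(\cdot,se_1)$, for $s=-1,0,1$, has all the properties in Proposition 4.

**Property (d), convexity, and uniform convergence.** Suppose $U(X,\eta)<\infty$. Apply Lemma 8(i) to a recovery sequence. For each $r>0$ we get points $X'_R\to X$ with
$$
\sup_{\|\eta'-\eta\|\le r}U_R(X_R',\eta')\le U(X,\eta)+Cr+o(1). \tag{5.1}
$$
The constant $C$ does not depend on $X$ or $\eta$. Hence
$$U(X,\eta')\le U(X,\eta)+C\|\eta'-\eta\|,$$
which gives (d).

Apply (5.1) at two points, then Lemma 8(ii), and let $r\to0$. This shows that $U$ is convex in $X$. In particular $U$ is continuous on $B\times(0,\infty)\times\mathbb R^m$.

Let $(X,\eta)$ lie in this open set. Apply (5.1) at the vertices of a small simplex containing $X$ in its interior, and then apply Lemma 8(ii) $k$ times. Shrinking $r$ and the simplex, we find that $\limsup U_R(X_R,\eta_R)\le U(X,\eta)$ whenever $(X_R,\eta_R)\to(X,\eta)$. So $U_R\to U$ locally uniformly on $B\times(0,\infty)\times\mathbb R^m$.

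**Property (e).** Let $x_\pm\in B$, $t>0$ and $\varepsilon>0$. Put
$$t_\pm=t+\delta\big(V_{\pm1}(x_\pm,t)+\varepsilon\big).$$
By local uniform convergence, $v(x_\pm,t_\pm,\pm\ell e_1)\ge gt$ for large $R$. By quasiconcavity, $v\ge gt$ at the midpoint of these two points. That is,
$$
U_R\Big(\frac{x_++x_-}2,\frac{t_++t_-}2,0\Big)\le\frac{V_1(x_+,t)+V_{-1}(x_-,t)}2+\varepsilon .
$$
Letting $R\to\infty$ and $\varepsilon\to0$ gives (e).

The remaining properties rest on an inequality that holds up to the boundary.

**Lemma 10.** *Let $\psi(X)$ be smooth with $D^2\psi>0$, and suppose $V_s-\psi$ has a finite local minimum at $X_0=(x_0,t_0)\in\overline B\times[0,\infty)$. If $t_0>0$, or if $V_s(X_0)<\theta(x_0,s)$, then $\det D^2\psi(X_0)\le f(t_0)$.*

*Proof.* Subtracting $|X-X_0|^4$ from $\psi$, we may assume the minimum is strict. Consider
$$U_R(X,\eta)-\psi(X)+\varepsilon^{-1}|\eta-se_1|^2$$
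on a small compact neighbourhood of $(X_0,se_1)$. As $R\to\infty$ and then $\varepsilon\to0$, its minimum points tend to $(X_0,se_1)$, and the values of $U_R$ there tend to $V_s(X_0)$.

At points corresponding to $\partial\Omega$ we have $U_R=t/\delta\ge\theta(x,\eta_1)-o(1)$, by (4.1). Under either hypothesis, the minimum points therefore correspond to interior points of $\Omega$. At these points,
$$
D^2u\ge g\delta\,\big(D^2\psi\oplus(-2\varepsilon^{-1}\ell^{-2}I)\big),\qquad v=gt+O(\delta).
$$
The matrix on the right is admissible for large $R$, because $\ell\to\infty$. So
$$g(\det D^2\psi)^{1/k}\le\mu v^{p/k}+o(1).$$
Letting $R\to\infty$ and then $\varepsilon\to0$ proves the lemma. ∎

**Property (a).** Suppose $V_s-\psi$ has a local maximum at $X_0\in B\times(0,\infty)$. Penalize with the opposite sign and use local uniform convergence. This gives nearby points where $D^2u\le g\delta(D^2\psi\oplus o(1))$. By (2.2), in the limit,
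$$\operatorname{tr}(PD^2\psi(X_0))\ge k\,(f(t_0)\det P)^{1/k}\qquad\text{for all }P>0.$$
Hence $D^2\psi(X_0)\ge0$ and $\det D^2\psi(X_0)\ge f(t_0)$.

Together with Lemma 10, this shows that the convex function $V_s$ is a viscosity solution of $\det D^2V_s=f$ in $B\times(0,\infty)$. For a positive continuous right side, viscosity solutions are Alexandrov solutions [G, Proposition 1.7.1].

**Property (b).** The vectors that are subgradients of $V_s$ at two distinct points form a null set. Indeed, the Legendre transform of $V_s$ is differentiable at almost every point where it is finite. So it suffices to show that a function $V_s(X)-q\cdot X$ cannot have a unique minimum point $X_0=(x_0,t_0)$ with $|x_0|=1$ and $t_0>0$.

Suppose it does, and put
$$\psi=q\cdot X+\varepsilon(t-t_0)^2+M(|x|^2-1).$$
By lower semicontinuity, $V_s-q\cdot X$ exceeds its minimum by a fixed positive amount on $\overline B\times\{t_0/2,\,2t_0\}$. So, for a small fixed $\varepsilon$ and every $M>0$, the minimum of $V_s-\psi$ on $\overline B\times[t_0/2,2t_0]$ is attained with $t_0/2<t<2t_0$. Lemma 10 gives $(2M)^d\,2\varepsilon\le f(2t_0)$. This is false for large $M$.

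**Property (c).** For $x\in B$ and large $R$, the point $(x,\delta\theta(x,s),s\ell e_1)$ lies in $\overline{D_R}$, and the corresponding value of $U_R$ is at most $\theta(x,s)$. Hence $V_s(\cdot,0)\le\theta(\cdot,s)$ on $B$. By lower semicontinuity this holds on $\overline B$.

Conversely, let $l(x)$ be an affine function below $\theta(\cdot,s)$, and put
$$\psi=l(x)+\varepsilon(|x|^2-1)+Mt^2-M't.$$
Choose $M$ with $(2\varepsilon)^d\,2M>f(1)$, and then $M'$ with $\psi\le V_s$ on $\{t=1\}$. A negative minimum of $V_s-\psi$ on $\overline B\times[0,1]$ would contradict Lemma 10. So $V_s(x,0)\ge l(x)-\varepsilon$. Letting $\varepsilon\to0$ and taking the supremum over $l$ gives (c).

We have contradicted Proposition 4. This proves Proposition 5. ∎

## 6. Complex eigenfunctions

Let $p=k$ in the complex case. We pass from setting (T) to a bounded domain in $\mathbb C^n$.

We use the following result of Chu, Liu and McCleerey [CLM, Theorems 1.1 and 1.2]. Let $O$ be the interior of a compact connected Kähler manifold with smooth boundary, with a smooth defining function that is admissible up to the boundary. Then there is a unique pair $(\Lambda(O),\phi)$ with $\phi\in C^\infty(O)\cap C^{1,1}(\overline O)$ admissible and
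$$F(D^2\phi)=\Lambda(O)|\phi|,\qquad \phi|_{\partial O}=0,\qquad\min\phi=-1.$$
Moreover,
$$
\Lambda(O)^k=\inf_\psi\frac{\int_O|\psi|\,S_k[\psi]}{\int_O|\psi|^{k+1}}, \tag{6.1}
$$
where $\psi$ ranges over the nonzero functions in Cegrell's finite-energy class. This class contains the admissible functions in $C^\infty(\overline O)$ that vanish on $\partial O$.

Let $\Omega'\subset\mathbb R^{2n-d}$ be a regular convex domain given by Proposition 5 in setting (T). Let $\varrho$ be a smooth defining function with $D^2\varrho>0$ on $\overline{\Omega'}$. Write points of $\mathbb C^n$ as $(Z,\omega)$, where $\omega=\operatorname{Im}(z_1,\dots,z_d)$.

The function $\varrho$ is strictly plurisubharmonic on the flat Kähler manifold $\Omega'\times(\mathbb R^d/\mathbb Z^d)$. Let $(\Lambda,\phi)$ be the eigenpair of this manifold. By uniqueness, $\phi$ is independent of $\omega$. By Proposition 5, **$|\phi|$ is not quasiconcave on $\Omega'$.**

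The domains
$$\Omega_j=\{(Z,\omega):Z\in\Omega',\ \varrho(Z)+|\omega|^2/j^2<0\}\subset\mathbb C^n$$
are regular convex. Let $(\Lambda_j,u_j)$ be their eigenpairs. We show that $u_j$ has a nonconvex sublevel set for all large $j$.

**Step 1: $\limsup\Lambda_j\le\Lambda$.** Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, with $\chi'>0$ on $(0,\infty)$. Let $-\varepsilon\in(-1,0)$ be a regular value of $\phi$. For $r>1$ put
$$\psi=\phi+\varepsilon+\chi(|\omega|-r),\qquad O=\{\psi<0\}\Subset\Omega'\times\mathbb R^d.$$
Then $\psi$ is a smooth admissible defining function of $O$. By (6.1), some component $O'$ of $O$ satisfies
$$\Lambda(O')^k\le\frac{\int_O|\psi|S_k[\psi]}{\int_O|\psi|^{k+1}}.$$
The region $|\omega|>r$ contributes at most $C_\varepsilon r^{d-1}$ to each integral. So the quotient tends to $\Lambda^k$ as $r\to\infty$ and then $\varepsilon\to0$.

For large $j$ we have $O'\Subset\Omega_j$. Applying (2.1) where the ratio of the eigenfunction of $O'$ to $u_j$ is largest gives $\Lambda_j\le\Lambda(O')$. This proves the claim.

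**Step 2: a quasiconcave limit.** Suppose $|u_j|$ is quasiconcave for infinitely many $j$. For these $j$, the function $w_j(Z)=\max_\omega|u_j(Z,\omega)|$ is quasiconcave, since projections of convex sets are convex. By (2.1), $u_j\ge C\varrho$.

Along a subsequence, $-w_j$ $\Gamma$-converges on $\overline{\Omega'}$ to a function $-w$. Then $w$ is upper semicontinuous, $0\le w\le C|\varrho|$, and $\max w=1$. Using recovery sequences at the endpoints of a segment shows that $w$ is quasiconcave. It also has the following property.

$(*)$ *If $\psi$ is smooth and admissible near $Z_0\in\Omega'$, $w(Z_0)>0$, and $w+\psi$ has a local maximum at $Z_0$, then $F(D^2\psi(Z_0))\le\Lambda w(Z_0)$.*

To see this, assume without loss of generality that the maximum is strict. Then $u_j-\psi$ has local minima at points $(Z_j,\omega_j)\in\Omega_j$ with $Z_j\to Z_0$ and $|u_j(Z_j,\omega_j)|\to w(Z_0)$. Now apply (2.1) and Step 1.

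**Step 3: $w$ is a multiple of $|\phi|$.** By Hopf's lemma for the subharmonic function $\phi$, the number $\kappa=\sup_{\Omega'}w/|\phi|$ is finite.

First we show that the supremum is attained. Choose $\varepsilon>0$ with $F(D^2\varrho)>2\Lambda\varepsilon$. If the supremum is not attained, then $w\le\kappa'|\phi|$ on $\{\varrho\le-\varepsilon\}$ for some $0<\kappa'<\kappa$. So $(w-\kappa'|\phi|)/(\varepsilon-\varrho)$ has a positive maximum $a$ at a point where $-\varepsilon<\varrho<0$. By superadditivity, $\psi=\kappa'\phi+a(\varrho-\varepsilon)$ violates $(*)$ at that point.

Thus $E=\{Z\in\Omega':w=\kappa|\phi|\}$ is nonempty and relatively closed. Suppose $E\ne\Omega'$. Then some closed ball $\overline{B_r(Z_1)}\subset\Omega'$ meets $E$ in exactly one point $Z_0$, which lies on its boundary. For large $M$, the function $q=e^{-M|Z-Z_1|^2}-e^{-Mr^2}$ satisfies
$$DF(D^2\phi)[D^2q]+\Lambda q>0$$
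on a small closed ball $N$ centred at $Z_0$.

For small $\varepsilon>0$, the function $\psi=\kappa\phi+\varepsilon q$ is then negative and admissible on $N$, with $F(D^2\psi)>\Lambda|\psi|$. Moreover $w<|\psi|$ on $\partial N$, and $w=|\psi|$ at $Z_0$. So $a=\max_Nw/|\psi|$ is attained inside $N$, and $a\psi$ violates $(*)$.

Hence $w=\kappa|\phi|$. This makes $|\phi|$ quasiconcave, a contradiction. The proof of Theorem 1 is complete. ∎

## 7. Proof of Theorem 3

The argument is a complex counterpart of Salani's proof for the real Monge–Ampère eigenvalue [S]. It borrows complex interpolation of circled bodies from Cordero-Erausquin [CE], and the use of circle-invariant geodesics from Berman and Berndtsson [BB].

Normalize $dd^c$ so that $(dd^cu)^n=S_n[u]\,dV$. We use three known facts.

**(G1)** ([Be2, §2.2], [BBGZ, §6], [Ch].) Two bounded plurisubharmonic (psh) metrics $\psi_0,\psi_1$ on $\mathcal O(1)\to\mathbb P^N$ are joined by a unique bounded *geodesic* $\psi_s$. This means that $\psi_{\operatorname{Re}\tau}$ is jointly psh for $0<\operatorname{Re}\tau<1$, satisfies $(dd^c\psi)^{N+1}=0$, and attains its boundary values uniformly. It dominates every psh family with smaller boundary values. It is continuous when the data are smooth and positively curved. The energy $\mathcal E$, defined up to a constant by
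$$
\mathcal E(\psi)-\mathcal E(\psi')=\sum_{j=0}^N\int(\psi-\psi')(dd^c\psi)^j\wedge(dd^c\psi')^{N-j},
$$
is affine along geodesics.

**(G2)** (Berndtsson's theorem [Be1], applied to the Bergman kernel at $0$.) Let $\Phi$ be psh on a pseudoconvex domain in $\mathbb C\times\mathbb C^n$ with bounded balanced fibres $D_\tau$, and let $\Phi$ be circle-invariant on each fibre. Then $-\log\int_{D_\tau}e^{-\Phi}$ is subharmonic in $\tau$.

**(G3)** (Subextension [P].) If $D\Subset D'$ are bounded hyperconvex domains, every function in Cegrell's finite-energy class on $D$ lies above such a function on $D'$ whose energy $\int|u|(dd^cu)^n$ is no larger.

Since $\lambda(r\Omega)=r^{-2n}\lambda(\Omega)$, we may assume that $\lambda(\Omega_0)=\lambda(\Omega_1)=1$. We must show that $\lambda(\Omega)\le1$.

Let $N_i$ be the norm with unit ball $\Omega_i$. The eigenfunctions $u_i$ are circle-invariant by uniqueness, and Lipschitz. Scale them so that $u_i\ge\log N_i$ in $\Omega_i$ and
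$$\int_{\Omega_0}|u_0|^{n+1}=\int_{\Omega_1}|u_1|^{n+1}=:M.$$
Extend $u_i$ by $\log N_i$ outside $\Omega_i$. The extension is a bounded psh metric on $\mathcal O(1)\to\mathbb P^n$. Let $u_s$ be the geodesic joining $u_0$ and $u_1$. It is circle-invariant by uniqueness.

The functions $\log N_i$ are smooth positively curved metrics on $\mathcal O(1)\to\mathbb P^{n-1}$. Let $\log N_s$ be their geodesic, and put $D_s=\{N_s<1\}$. This is a bounded, balanced, hyperconvex domain.

For $\zeta\ne0$, the domination property in (G1) gives
$$|\langle z,\zeta\rangle|\le h_0(\zeta)^{1-s}h_1(\zeta)^sN_s(z).$$
Hence $D_s\subset\Omega$.

In the variables $(\tau,z)$ with $z\ne0$, we have $(dd^c\log N)^n=0$. So $(dd^c\chi(\log N))^{n+1}=0$ for every smooth convex increasing $\chi$ that is constant near $-\infty$. By approximation, $\log^+N_s$ is a geodesic on $\mathbb P^n$. Domination now gives
$$\log N_s\le u_s\le\log^+N_s.$$
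In particular $u_s=\log^+N_s$ outside $D_s$. Inside $D_s$ we have $u_s<0$, by the maximum principle and $u_s(0)\le(1-s)u_0(0)+su_1(0)<0$.

Since $\log^+N_s$ vanishes on the open set $D_s$,
$$
\int_{D_s}|u_s|(dd^cu_s)^n=\mathcal E(\log^+N_s)-\mathcal E(u_s).
$$
The right side is affine in $s$ and equals $M$ at both ends. So it equals $M$ for all $s$.

The function $-(n+1)\log(-u_{\operatorname{Re}\tau}(z))$ is psh on the pseudoconvex domain $\{N_{\operatorname{Re}\tau}(z)<1\}$. By (G2), $\int_{D_s}|u_s|^{n+1}$ is log-concave in $s$. It is continuous on $[0,1]$, so it is at least $M$.

Thus the Rayleigh quotient of $u_s$ on $D_s$ is at most $1$. By (G3) and (6.1), $\lambda((1+\varepsilon)\Omega)\le1$ for every $\varepsilon>0$. Hence $\lambda(\Omega)\le1$.

For the last assertion put $a_i=\lambda(\Omega_i)^{-1/(2n)}$ and $a=(1-s)a_0+sa_1$. Apply what we have proved to $\Omega_0/a_0$ and $\Omega_1/a_1$, with weight $sa_1/a$. By the arithmetic–geometric mean inequality, it applies to the domain $a^{-1}((1-s)\Omega_0+s\Omega_1)$, whose eigenvalue is therefore at most $1$. ∎
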